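# Sectoriality implies a bounded H∞-calculus for cone differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a closed extension of an elliptic cone differential operator is sectorial in one Mellin–Sobolev space $\mathcal H^{s_0,\gamma}_{p_0}$, we show that it has a bounded $H^\infty$-calculus of the same angle in $\mathcal H^{s,\gamma'}_p$ for all $s\in\mathbb R$, all $1<p<\infty$ and all $\gamma'$ near $\gamma$. Nothing is assumed about the conormal symbol, the model cone operator or the structure of the resolvent. The result follows from a theorem on general singular manifolds, which also applies to edges and to nonlocal boundary conditions. Separately, we prove global existence for the Cahn–Hilliard equation on conic manifolds of dimension at most 7.

## 1. Introduction

Let $\mathbb B$ be a compact manifold of dimension $n+1$ with boundary $Y$. A cone differential operator of order $m\ge1$, acting on sections of a vector bundle, has near $Y$ the form
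$$A=x^{-m}\sum_{j=0}^m a_j(x)(-x\partial_x)^j,\qquad a_j(x)\in \mathrm{Diff}^{m-j}(Y).$$
We assume that $A$ is $\mathbb B$-elliptic: its principal symbol is invertible in the interior, and its rescaled principal symbol is invertible up to $x=0$. Usually the $a_j$ are smooth up to $x=0$. We only require smoothness for $x>0$ and, for some $\kappa>0$,
$$(x\partial_x)^k\big(a_j(x)-a_j(0)\big)=O(x^\kappa)\quad\text{in }\mathrm{Diff}^{m-j}(Y),\qquad k\ge0. \tag{1}$$
The Mellin–Sobolev spaces $\mathcal H^{s,\gamma}_p(\mathbb B)$ are those of [RS]. Closed extensions always lie between the minimal and the maximal one.

For $0<\theta<\pi$ put $\Sigma_\theta=\{\lambda\neq0:|\arg\lambda|<\theta\}$ and $\Lambda_\theta=\mathbb C\setminus\Sigma_\theta$. Call $\underline A$ *$\theta$-sectorial* if its resolvent exists on $\Lambda_\theta$ and is $O((1+|\lambda|)^{-1})$ there. If this holds only for large $\lambda\in\Lambda_\theta$, then $\underline A+c$ is $\theta$-sectorial for large $c$.

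A *bounded $H^\infty(\Sigma_\theta)$-calculus* means that $\|f(\underline A)\|\le C\|f\|_\infty$ for all holomorphic $f$ on $\Sigma_\theta$ with power decay at $0$ and $\infty$. It implies $\|\underline A^{it}\|\le Ce^{\theta|t|}$, and maximal $L^q$-regularity if $\theta<\pi/2$.

### Previous results

Coriasco, Schrohe and Seiler [CSS] proved boundedness of the imaginary powers for $s=0$, assuming that the resolvent has a specific pseudodifferential structure. Roidos and Schrohe [RS, Theorem 3.3] extended this to $s\ge0$ under the same assumption.

The strongest general result I know is due to Schrohe and Seiler [SS]; see also the survey [Sch]. For smooth coefficients and $s\ge0$, they obtain a bounded $H^\infty$-calculus for $\underline A+c$ under three conditions:

* **(E1)** The principal symbols are parameter-elliptic in $\Lambda_\theta$.
* **(E2)** The conormal symbol $\sum a_j(0)z^j$ is invertible on the lines $\operatorname{Re}z=\frac{n+1}2-\gamma$ and $\operatorname{Re}z=\frac{n+1}2-\gamma-m$.
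* **(E3)** $\Lambda_\theta$ is a sector of minimal growth for the associated extension of the model cone operator.

Gil, Krainer and Mendoza [GKM] had shown that (E1) and (E3) give the resolvent estimate for large $\lambda$ when $s=0$ and $p=2$.

### New results

**Theorem A.** *Let $A$ be $\mathbb B$-elliptic and satisfy (1). Let $\underline A$ be any closed extension of $A$ in $\mathcal H^{s_0,\gamma}_{p_0}(\mathbb B)$, where $s_0,\gamma\in\mathbb R$ and $1<p_0<\infty$. Suppose that $\underline A$ is $\theta$-sectorial. Then there is $\eta>0$ such that the following holds in every space*
$$X=\mathcal H^{s,\gamma'}_p(\mathbb B),\qquad s\in\mathbb R,\quad 1<p<\infty,\quad|\gamma'-\gamma|<\eta .$$
*The closure $\underline A_X$ in $X$ of $A$ on $\{u\in D(\underline A):u,Au\in X\}$ is $\theta$-sectorial and has a bounded $H^\infty(\Sigma_\theta)$-calculus.*

*If the coefficients are smooth and $\gamma'=\gamma$, then $D(\underline A_X)=D_{\min}\oplus\underline{\mathcal E}$, with the same space $\underline{\mathcal E}$ of singular functions as for $\underline A$.*

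Sectoriality is a prerequisite for the $H^\infty$-calculus, so the hypothesis on $\underline A$ cannot be weakened. Theorem A contains the calculus theorems of [RS] and [SS], and adds the following.

* Sectoriality and the $H^\infty$-calculus are equivalent, with the same optimal angle, independent of $s$ and $p$.
* Condition (E2) is unnecessary. By [GKM], (E1) and (E3) suffice.
* Negative $s$, nearby weights, and coefficients satisfying only (1) are allowed.

For example, every semibounded self-adjoint extension in $L^2=\mathcal H^{0,0}_2$ has, after a shift, a bounded $H^\infty$-calculus of angle zero on all $\mathcal H^{s,0}_p$. In dimension four, (E2) excludes the $L^2$-Laplacian of every conic metric, because its conormal symbol is singular at $z=0$ and $z=2$.

Theorem A is deduced from **Theorem B** in Section 2. That theorem holds on arbitrary singular manifolds and assumes one further inequality of Poincaré type, which is automatic on cones. Section 7 applies it to boundaries and edges, and shows that the inequality cannot be dropped in general.

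The application in [RS] is short-time existence for the Cahn–Hilliard equation. Lopes and Roidos [LR] proved global existence in dimensions 2 and 3. **Theorem C** in Section 8 shows that the real solutions of [RS] are global in all dimensions up to 7. Its proof is independent of Theorems A and B.

### Method

Comparing the resolvent with a local parametrix, and treating the remainder as a Hardy-type kernel, goes back to Seeley [See] and to [CSS]. There the remainder is estimated from an explicit construction of the resolvent. We estimate it from the resolvent bound itself, using Widman's hole-filling device [Wi] and duality.

## 2. The general theorem

### Setting

We use singular manifolds in the sense of Amann [Am]. Let $M$ be a $d$-dimensional Riemannian manifold without boundary, with a Hermitian vector bundle, both of bounded geometry. Concretely, there are countably many charts $U_i\to B_4=\{|y|<4\}\subset\mathbb R^d$, with trivializations, such that:

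* the preimages of $B_1$ cover $M$;
* each $U_i$ meets a bounded number of the others;
* the transition maps, the metrics and their inverses are bounded with all derivatives, uniformly in $i$.

Fix a partition of unity $\varphi_i$ supported in $B_2$, and functions $\psi_i\in C_c^\infty(B_3)$ equal to $1$ near $\overline{B_2}$. Choose both families bounded in $C^\infty$. For $s\in\mathbb R$ and $1<p<\infty$, the space $H^s_p=H^s_p(M)$ has norm
$$\|u\|_{H^s_p}^p=\sum_i\|\varphi_iu\|^p_{H^s_p(\mathbb R^d)} .$$
Then $H^0_p=L^p$. For sections supported in $B_3$ in one chart, this norm is uniformly equivalent to the Euclidean one.

Let $\rho:M\to(0,1]$ be smooth, with $d\log\rho$ bounded with all derivatives. One should think of $\rho$ as the distance to the singular set. Let $\rho_i$ be its value at the centre of $U_i$. Then $(\rho/\rho_i)^{\pm1}$ is bounded in $C^\infty(U_i)$, uniformly in $i$. We study
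$$A=\rho^{-m}P,$$
where $P$ is a uniformly elliptic differential operator of order $m\ge1$, whose coefficients in the charts are uniformly bounded with all derivatives. This class is stable under formal adjoints and under conjugation by real powers of $\rho$.

A *realization* of $A$ in $X=\rho^\beta H^s_p$ is a closed operator $\underline A$ in $X$ that acts as $A$ in the sense of distributions and whose domain contains $C_c^\infty$. Density of $C_c^\infty$ and interior elliptic regularity give
$$\rho^{\beta+m}H^{s+m}_p\subset D(\underline A)\subset\rho^\beta H^{s+m}_p. \tag{2}$$
The adjoint of a realization in $L^p$ is a realization in $L^{p'}$ of the formal adjoint of $A$.

Let $\Lambda\ne\mathbb C$ be a nonempty closed union of rays from $0$. Fix $\lambda_0\ge0$ and put $\Lambda'=\{\lambda\in\Lambda:|\lambda|\ge\lambda_0\}$. Write
$$R(\lambda)=(\lambda-\underline A)^{-1},\qquad h=(1+|\lambda|)^{-1/m}.$$
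Our two hypotheses are:

**(G)** $R(\lambda)$ exists and $\|R(\lambda)\|\le Ch^m$ for all $\lambda\in\Lambda'$.

**(P)** There are $C,r_0>0$ such that $\|u\|\le Cr^m\|Au\|$ whenever $0<r\le r_0$ and $u\in D(\underline A)$ is supported in $\{\rho\le r\}$.

We first explain how a realization is moved to another space.

**Lemma 1.** *Let $X_0$ and $X$ be any two of the spaces $\rho^\beta H^s_p$. Let $\underline A$ be a realization in $X_0$ satisfying (G). Suppose that for each $\lambda\in\Lambda'$ the restriction $R(\lambda)|_{C_c^\infty}$ extends to some $R_X(\lambda)\in\mathcal L(X)$. Then the closure $\underline A_X$ in $X$ of $A$ on $D_0=\{u\in D(\underline A):u,Au\in X\}$ is a realization with resolvent $R_X(\lambda)$.*

*Proof.* Truncating the sum $\sum\varphi_iu$ and mollifying shows that $C_c^\infty$ is dense in $X\cap X_0$. Hence $R_X(\lambda)=R(\lambda)$ on $X\cap X_0$. The resolvent identity and the identity $(\lambda-A)R_X(\lambda)=1$ hold on $C_c^\infty$, and therefore on $X$.

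So the range of $R_X(\lambda)$ is independent of $\lambda$, and $A$ on this range is closed with resolvent $R_X(\lambda)$. The range contains $D_0$. In turn $D_0$ contains $C_c^\infty$ and the core $R(\lambda)C_c^\infty$. ∎

**Theorem B.** *Let $\underline A$ be a realization in $\rho^\beta L^p$ satisfying (G) and (P). There is $\eta>0$ such that the following holds in $X=\rho^{\beta+\delta}H^s_p$ for all $s\in\mathbb R$ and $|\delta|<\eta$.*

1. *$\underline A_X$ is a realization satisfying (G).*
2. *Let $\Sigma$ be an open sector with vertex $0$ and opening less than $2\pi$, with $\partial\Sigma\subset\Lambda$. Then*
$$\Big\|\int_{\partial\Sigma\cap\Lambda'}f(\lambda)(\lambda-\underline A_X)^{-1}d\lambda\Big\|_{\mathcal L(X)}\le C\|f\|_\infty \tag{3}$$
*for all $f$ that are holomorphic in $\Sigma$, continuous on $\overline\Sigma$, and have power decay at infinity.*
3. *If $\underline A$ is $\theta$-sectorial, then $\eta$ can be chosen so that $\underline A_X$ is $\theta$-sectorial and has a bounded $H^\infty(\Sigma_\theta)$-calculus.*

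*Suppose in addition that the number of charts meeting $\{r/2\le\rho\le2r\}$ is bounded independently of $r$. Then the same conclusions hold in $\rho^{\beta+\delta}H^s_{\tilde p}$ for every $1<\tilde p<\infty$, with the same $\eta$.*

After conjugating by $\rho^\beta$, we assume $\beta=0$ in Sections 3–5. Constants in $\lesssim$ are independent of $\lambda$, $r$, $f$, and of chart and dyadic indices. Fix a smooth function $\omega:\mathbb R\to[0,1]$ with $\omega=1$ on $(-\infty,\frac12]$ and $\omega=0$ on $[1,\infty)$.

## 3. Decay of the resolvent near the singular set

**Lemma 2.** *Let $\underline A$ be a realization in $L^p$ satisfying (G). The following are equivalent.*

* *(a) $\underline A$ satisfies (P).*
* *(b) For some $\varepsilon>0$, $\|1_{\{\rho\le r\}}R(\lambda)\|\lesssim h^m(r/h)^\varepsilon$ for all $r>0$ and $\lambda\in\Lambda'$.*
* *(a′) $\underline A^*$ satisfies (P).*
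* *(b′) For some $\varepsilon>0$, $\|R(\lambda)1_{\{\rho\le r\}}\|\lesssim h^m(r/h)^\varepsilon$ for all $r>0$ and $\lambda\in\Lambda'$.*

*Proof.* We show (a)⇒(b)⇒(a′). Applied to $\underline A^*$, these implications give (a′)⇒(b′)⇒(a).

*(a)⇒(b).* Let $u\in D(\underline A)$ and $F(r)=\int_{\rho\le r}|u|^p$. The functions $\omega_r=\omega(\rho/r)$ are bounded in $C^\infty$, uniformly in $r$ and in the chart. By (2), $(1-\omega_r)u\in\rho^mH^m_p\subset D(\underline A)$. Hence $\omega_ru\in D(\underline A)$, and
$$A(\omega_ru)=\omega_rAu+\rho^{-m}[P,\omega_r]u .$$
The commutator is supported in $\{r/2\le\rho\le r\}$.

Choose $L>1$ with $\sup_{U_i}\rho<L\inf_{U_i}\rho$ for all $i$. Apply (P) to $\omega_ru$. Bound the commutator term by the interior elliptic estimate, summed over the charts meeting its support. On those charts $|Pu|\le(Lr)^m|Au|$. For $r\le r_0$ we obtain
$$F(r/2)\lesssim r^{mp}\|Au\|^p+F(Lr)-F(r/(2L)).$$
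With $t=Lr$ and $a=1/(2L^2)$, this implies
$$F(at)\le C_1t^{mp}\|Au\|^p+C_1\big(F(t)-F(at)\big).$$
Add $C_1F(at)$ to both sides, and choose $\varepsilon\in(0,\frac12]$ with $C_1/(1+C_1)\le a^{\varepsilon p}$. Then
$$F(at)\le a^{\varepsilon p}F(t)+t^{mp}\|Au\|^p,\qquad t\le r_0 .$$
Since $\varepsilon<m$, iteration gives $F(a^kt)\lesssim a^{k\varepsilon p}(\|u\|^p+t^{mp}\|Au\|^p)$ for all $k\ge0$. Therefore
$$F(r)^{1/p}\lesssim(r/t)^\varepsilon\big(\|u\|+t^m\|Au\|\big),\qquad r>0,\ t\le r_0,$$
the case $r>t$ being trivial. Take $t=\min(h,r_0)\asymp h$ and $u=R(\lambda)v$. By (G), $\|u\|+h^m\|Au\|\lesssim h^m\|v\|$, which proves (b).

*(b)⇒(a′).* Let $v\in D(\underline A^*)$ be supported in $\{\rho\le r\}$. Since $\underline A^*$ acts as a differential operator,
$$v=R(\lambda)^*1_{\{\rho\le r\}}(\bar\lambda-\underline A^*)v .$$
The adjoint of (b) gives $\|v\|\le C(r/h)^\varepsilon(\|v\|+h^m\|\underline A^*v\|)$. Fix $K$ with $CK^{-\varepsilon}\le\frac12$. For small $r$ there is $\lambda\in\Lambda'$ with $h=Kr$. Then $\|v\|\le K^mr^m\|\underline A^*v\|$. ∎

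## 4. A local parametrix

In this section $\underline A$ is a realization in some $H^{s_0}_p$ satisfying (G). We do not use (P).

In the chart $U_i$ write
$$\lambda-A=\rho_i^{-m}(\mu-P_i),\qquad \mu=\rho_i^m\lambda,\qquad P_i=(\rho_i/\rho)^mP.$$
The $P_i$ are uniformly elliptic, with coefficients bounded in $C^\infty$. Let $b_i(y,\xi)$ be the principal symbol of $P_i$. The next lemma is Agmon's classical necessity argument; compare [GKM, Theorem 4.1].

**Lemma 3.** *For $y\in B_3$, $\xi\ne0$ and $\mu\in\Lambda$, we have $|(\mu-b_i(y,\xi))^{-1}|\lesssim(|\mu|+|\xi|^m)^{-1}$.*

*Proof.* We may assume $\mu\ne0$. For a vector-valued $w\in C_c^\infty(B_3)$, apply $|\lambda|\|u\|\lesssim\|(\lambda-A)u\|$ to $u=e^{ity\cdot\xi}w$ and $\lambda=\rho_i^{-m}t^m\mu$, with $t$ large.

As $t\to\infty$, $t^{-s_0}\langle D+t\xi\rangle^{s_0}w\to|\xi|^{s_0}w$ in the Schwartz space. In the limit we get
$$|\mu|\|w\|_{L^p}\lesssim\|(\mu-b_i(\cdot,\xi))w\|_{L^p},$$
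uniformly in $i,\xi,\mu$. Concentrating $w$ at $y$ gives $|\mu||v|\lesssim|(\mu-b_i(y,\xi))v|$ for all vectors $v$. Finally, ellipticity gives $|\xi|^m|v|\lesssim|(\mu-b_i)v|+|\mu||v|$. ∎

Fix $\zeta\notin\Lambda$ with $|\zeta|=1$, and set
$$q_i(y,\xi,\mu)=(1-\omega(|\xi|))(\mu-b_i(y,\xi))^{-1}+\omega(|\xi|)(\mu-\zeta)^{-1}.$$
By Lemma 3,
$$|\partial_y^{\alpha'}\partial_\xi^\alpha q_i|\le C_{\alpha,\alpha'}(\langle\xi\rangle^m+|\mu|)^{-1}\langle\xi\rangle^{-|\alpha|},\qquad\mu\in\Lambda. \tag{4}$$
By ellipticity, $q_i$ is also holomorphic in $\mu$ and satisfies (4) outside an annulus
$$c_0\langle\xi\rangle^m<|\mu|<C_0\langle\xi\rangle^m, \tag{5}$$
where $c_0,C_0$ do not depend on $i$ or $y$.

Define $Q_i(\lambda)=\rho_i^m\operatorname{Op}(\psi_iq_i(\cdot,\cdot,\rho_i^m\lambda))\varphi_i$ and $Q=\sum_iQ_i$. Define $T$ and $S$ by
$$(\lambda-A)Q=1-T,\qquad Q(\lambda-A)=1-S. \tag{6}$$
These operators are properly supported, so (6) holds on all distributions.

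We use the dyadic partition of unity $\chi_0=1-\omega(\rho)$ and $\chi_j=\omega(2^{j-1}\rho)-\omega(2^j\rho)$ for $j\ge1$. On $\operatorname{supp}\chi_j$ we have $2^{-j-1}\le\rho\le2^{1-j}$. Each chart meets a bounded number of these supports, so
$$\|u\|^{\tilde p}_{\rho^\delta H^s_{\tilde p}}\asymp\sum_j2^{j\delta\tilde p}\|\chi_ju\|^{\tilde p}_{H^s_{\tilde p}}. \tag{7}$$
Put $t_j=2^{-j}/h$. Call an operator $K$ *banded* if $\chi_jK\chi_k=0$ whenever $|j-k|$ exceeds a fixed constant.

**Lemma 4.** *The operators $Q,S,T$ are banded. For $s\in\mathbb R$, $1<\tilde p<\infty$ and $\lambda\in\Lambda$,*
$$\|\chi_jQ\chi_k\|_{H^s_{\tilde p}\to H^s_{\tilde p}}\lesssim h^m\min(1,t_j)^m, \tag{8}$$
$$\|\chi_jS\chi_k\|_{H^s_{\tilde p}\to H^{s+1/2}_{\tilde p}}+\|\chi_jT\chi_k\|_{H^s_{\tilde p}\to H^{s+1/2}_{\tilde p}}\lesssim(1+t_j)^{-1/2}. \tag{9}$$
*Moreover, (3) holds with $Q(\lambda)$ in place of the resolvent, in every space $\rho^\delta H^s_{\tilde p}$.*

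*Proof.* Put $\nu_i=1+\rho_i/h\asymp1+|\mu|^{1/m}$. By (4), $\nu_i^m\psi_iq_i$ is bounded in the symbol class $S^0_{1,0}$, and $\nu_i^{1/2}\psi_iq_i$ is bounded in $S^{1/2-m}_{1,0}$. The first bound gives $\|Q_i\|\lesssim\rho_i^m\nu_i^{-m}\le\min(\rho_i,h)^m$ on $H^s_{\tilde p}(\mathbb R^d)$.

Next,
$$(\mu-b_i)q_i=q_i(\mu-b_i)=1+\omega(|\xi|)\frac{\zeta-b_i}{\mu-\zeta}.$$
The last term is $O(\nu_i^{-m})$ in $S^{-\infty}$. Cut off the coefficients of $P_i$ outside $B_3$. The usual composition theorem, without parameter, then shows that
$$(\mu-P_i)\operatorname{Op}(\psi_iq_i)-\psi_i,\qquad \operatorname{Op}(\psi_iq_i)(\mu-P_i)-\psi_i,\qquad \operatorname{Op}(\psi_iq_i)[P_i,\varphi_i]$$
have symbols that are $O(\nu_i^{-1/2})$ in $S^{-1/2}_{1,0}$. Here the scalar $\mu$ produces no composition remainder.

Thus $T_i=\varphi_i-(\lambda-A)Q_i$ and $S_i=\varphi_i-Q_i(\lambda-A)$ gain half a derivative, with norm $O(\nu_i^{-1/2})$. We have $T=\sum T_i$ and $S=\sum S_i$. The kernels of $Q_i,S_i,T_i$ are supported in $\operatorname{supp}\psi_i\times\operatorname{supp}\psi_i$. Only charts with $\rho_i\asymp2^{-j}\asymp2^{-k}$ contribute to the block $(j,k)$. Bounded overlap now gives bandedness, (8) and (9).

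For the last assertion, $\int_{\partial\Sigma}fQ_i\,d\lambda=\operatorname{Op}(\psi_i\sigma_i)\varphi_i$, where
$$\sigma_i(y,\xi)=\int_{\partial\Sigma}f(\rho_i^{-m}\mu)\,q_i(y,\xi,\mu)\,d\mu .$$
Differentiate under the integral and fix $(y,\xi)$. By Cauchy's theorem we may replace $\partial\Sigma$ by the boundary of the intersection of $\Sigma$ with the annulus (5). This contour has length $O(\langle\xi\rangle^m)$, and (4) holds on it. So $\psi_i\sigma_i$ is $O(\|f\|_\infty)$ in $S^0_{1,0}$, uniformly in $i$.

Summing over $i$ bounds $\int_{\partial\Sigma}fQ\,d\lambda$. The part with $|\lambda|<\lambda_0$ is $O(\|f\|_\infty)$ by (7) and (8). ∎

By (4), $Q$ maps $H^{s_0}_p$ into $\rho^mH^{s_0+m}_p\subset D(\underline A)$. So (6) gives $R=Q+RT$ and $R=Q+SR$. Iterating each identity $N$ times yields
$$R=Q+\sum_{l=1}^{N-1}QT^l+\sum_{l=0}^{N-1}S^lQT^N+S^NRT^N. \tag{10}$$

**Lemma 5.** *For every $s\in\mathbb R$, $\underline A$ induces a realization in $H^s_p$ satisfying (G).*

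*Proof.* Take $N>2|s-s_0|$. By Lemma 4, $T^N:H^s_p\to H^{s_0}_p$ and $S^N:H^{s_0}_p\to H^s_p$ are uniformly bounded. Also $Q=O(h^m)$ and $S,T=O(1)$ on $H^s_p$. Hence every term in (10) is $O(h^m)$ on $H^s_p$. Apply Lemma 1. ∎

## 5. Proof of Theorem B

Choose $\varepsilon\in(0,\frac12]$ for which (b) and (b′) of Lemma 2 both hold. Put
$$\eta=\varepsilon/2,\qquad w_j=\min(t_j,t_j^{-1})^\eta,\qquad G=R-Q .$$
Let $\tilde p=p$, or let $\tilde p$ be arbitrary if the additional hypothesis on the charts holds. We claim that
$$\|\chi_jG(\lambda)\chi_k\|_{H^s_{\tilde p}\to H^s_{\tilde p}}\lesssim h^mw_jw_k,\qquad\lambda\in\Lambda'. \tag{11}$$

Use (10) with $N/2>|s|+d$. Each term in the two sums is banded, and contains $Q$ and at least one factor $T$. By (8) and (9), its blocks are bounded by a constant times
$$h^m\min(1,t_j)^m(1+t_j)^{-1/2}\le h^mw_j^2 .$$
Within the band $w_j\asymp w_k$, so these terms satisfy (11).

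For the last term, (G) and the geometric mean of (b) and (b′) give
$$\|\chi_jR\chi_k\|_{L^p\to L^p}\lesssim h^m\min(1,t_j)^\eta\min(1,t_k)^\eta .$$
Since $S^N$ and $T^N$ are banded, (9) yields
$$\|\chi_jS^NRT^N\chi_k\|_{H^{-N/2}_p\to H^{N/2}_p}\lesssim h^m\frac{\min(1,t_j)^\eta\min(1,t_k)^\eta}{(1+t_j)^{1/2}(1+t_k)^{1/2}}\le h^mw_jw_k .$$
For sections supported where $\rho\asymp2^{-j}$ we have, uniformly in $j$,
$$\|u\|_{H^{-N/2}_p}\lesssim\|u\|_{H^s_{\tilde p}}\lesssim\|u\|_{H^{N/2}_p}.$$
For $\tilde p=p$ this is trivial. Otherwise it is Sobolev embedding in a bounded number of charts. This proves (11).

Along a ray, $h^m|d\lambda|=m\,|dh|/h$. With $h=2^{-\tau}$ we have $w_j=2^{-\eta|j-\tau|}$. Consequently
$$w_jw_k\le2^{-\eta|j-k|},\qquad \int_{\partial\Sigma}h^mw_jw_k\,|d\lambda|\lesssim(1+|j-k|)\,2^{-\eta|j-k|}.$$
By (7) and Young's inequality for sequences, an operator whose blocks are $O((1+|j-k|)2^{-\eta|j-k|})$ is bounded on $X=\rho^\delta H^s_{\tilde p}$ when $|\delta|<\eta$. Hence
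$$\|G(\lambda)\|_{\mathcal L(X)}\lesssim h^m,\qquad\Big\|\int_{\partial\Sigma\cap\Lambda'}fG\,d\lambda\Big\|_{\mathcal L(X)}\lesssim\|f\|_\infty .$$
Lemma 4 gives the same two bounds for $Q$. Together with Lemma 1, this proves assertions 1 and 2.

If $\underline A$ is $\theta$-sectorial, a Neumann series shows that it is $\theta'$-sectorial for some $\theta'<\theta$. Apply assertions 1 and 2 with $\Lambda=\Lambda_{\theta'}$, $\lambda_0=0$ and $\Sigma=\Sigma_{\theta'}$. The integral in (3) is then $2\pi i\,f(\underline A_X)$, which proves assertion 3. ∎

## 6. Cones: proof of Theorem A

Let $M$ be the interior of $\mathbb B$, with a metric equal to $dx^2/x^2+g_Y$ near $Y$. Let $\rho=x$ near $Y$. Then
$$\mathcal H^{s,\gamma}_p(\mathbb B)=\rho^{\gamma-(n+1)/2}H^s_p(M),$$
and $A$ belongs to the class of Section 2. Since $Y$ is compact, each set $\{r/2\le\rho\le2r\}$ meets a bounded number of charts. Conjugation by a power of $\rho$ preserves (1), so we may assume $\gamma=(n+1)/2$.

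**Lemma 6.** *The maximal realization of $A$ in $L^p(M)$, and hence every realization, satisfies (P).*

*Proof.* Put $t=-\log x$, $\sigma(z)=\sum a_j(0)z^j$ and $P_0=\sigma(\partial_t)$ on the cylinder $Z=\mathbb R\times Y$. Call $z$ a *root* if $\sigma(z)$ is not invertible. We use three classical facts about translation-invariant elliptic operators [MP, LM].

* Every vertical strip of finite width contains finitely many roots.
* If no root has real part $-\beta$, then $P_0:x^\beta H^m_p(Z)\to x^\beta L^p(Z)$ is an isomorphism.
* For a right-hand side lying in two such weighted spaces, the two solutions differ by a finite sum of terms $e^{zt}t^kc(y)$, where the $z$ are roots between the two lines.

Choose $0<\beta<\min(\kappa,1)$ such that no root satisfies $0<|\operatorname{Re}z|\le\beta$. Roots on the imaginary axis are allowed.

Let $u,Au\in L^p$, with $u$ supported in $\{x\le r\}$ and $r$ small. Regard $u$ as a section on $Z$. By (2) and its support, $u\in H^m_p\cap x^{-\beta}H^m_p$. By (1),
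$$P_0u=x^mAu-(P-P_0)u\in x^\beta L^p\cap x^{-\beta}L^p .$$
Thus $u=v+e$, where $v\in x^\beta H^m_p$ and $e$ is a finite sum of terms $e^{zt}t^kc(y)$ with $\operatorname{Re}z=0$. Both $u$ and $v$ belong to $L^p(\{t>0\})$. A nonzero sum of this form does not, so $e=0$.

We now know that $\|x^{-\beta}u\|_{H^m_p}$ is finite, and
$$\|x^{-\beta}u\|_{H^m_p}\lesssim\|x^{-\beta}P_0u\|_{L^p}\lesssim r^{m-\beta}\|Au\|_{L^p}+r^\kappa\|x^{-\beta}u\|_{H^m_p}.$$
For small $r$ the last term can be absorbed. Hence $\|u\|_{L^p}\le r^\beta\|x^{-\beta}u\|_{L^p}\lesssim r^m\|Au\|_{L^p}$. ∎

*Proof of Theorem A.* By Lemma 5, $\underline A$ induces a $\theta$-sectorial realization in $L^{p_0}(M)$. It satisfies (P) by Lemma 6. So Theorem B applies, including its last assertion. All the resolvents agree on $C_c^\infty$, so by Lemma 1 the resulting operators are the operators $\underline A_X$ of Theorem A.

For smooth coefficients, $D_{\max}=D_{\min}\oplus\mathcal E$, with a finite-dimensional space $\mathcal E$ independent of $s$ and $p$ [SS, Section 3.1]. Suppose $\gamma'=\gamma$, and let $\underline A$ and $\underline A_X$ correspond to subspaces $\underline{\mathcal E}$ and $\underline{\mathcal E}_X$ of $\mathcal E$. The definition of $\underline A_X$ gives $\underline{\mathcal E}\subset\underline{\mathcal E}_X$. By Lemma 1, $\underline A_X$ induces $\underline A$ in the original space, which gives the reverse inclusion. ∎

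## 7. Boundaries and edges

### Arbitrary boundary conditions

**Corollary 7.** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Let $A$ be a system of order $m$ that is elliptic on $\overline\Omega$, with coefficients in $C^\infty(\overline\Omega)$. Let $1<p<\infty$. Then every $\theta$-sectorial realization of $A$ in $L^p(\Omega)$ whose domain is contained in $W^m_p(\Omega)$ has a bounded $H^\infty(\Sigma_\theta)$-calculus.*

For parameter-elliptic differential boundary conditions on regular domains this is known, even with rough coefficients [DDHPV]. A degenerate boundary condition is treated in [KS]. In Corollary 7 the boundary condition can have any form and may be nonlocal.

*Proof.* Let $\rho\le1$ be a regularized distance to $\partial\Omega$. Give $M=\Omega$ the metric $\rho^{-2}|dy|^2$, with rescaled Whitney balls as charts. Then $P=\rho^mA$ is as in Section 2, and $L^p(\Omega)=\rho^{-d/p}L^p(M)$.

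Let $u\in W^1_p(\Omega)$ be supported in $\{\rho\le r\}$, with $r$ small. Integration along vertical lines in Lipschitz charts gives $\|u\|_p\lesssim r\|\nabla u\|_p$. For $u\in D(\underline A)$ with this support, iteration and the closed graph theorem give
$$\|u\|_p\lesssim r^m\|u\|_{W^m_p}\lesssim r^m(\|Au\|_p+\|u\|_p).$$
For small $r$ this is (P). Apply Theorem B. ∎

### Edges

Let $M$ be the interior of a compact $d$-manifold whose boundary is a fibration $\pi:Y\to B$. Let $g$ be a metric equal to $dx^2+x^2g_F+\pi^*g_B$ near $Y$, where $g_F$ is a metric along the fibres. Then $x^{-2}g$ has bounded geometry, and the spaces $H^s_p(M)$ are the edge Sobolev spaces. With $\rho=x$, the Laplacian $\Delta_g$ belongs to the class of Section 2, and $L^p(\mathrm{vol}_g)=x^{-d/p}L^p(M)$.

**Corollary 8.** *Let $\Delta$ be the Friedrichs Laplacian of $g$. Let $1<p<\infty$ and $\pi|\frac12-\frac1p|<\theta<\pi$. Then $1-\Delta$ induces an operator with a bounded $H^\infty(\Sigma_\theta)$-calculus on $x^{\delta-d/p}H^s_p(M)$, for all $s\in\mathbb R$ and all small $|\delta|$.*

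The case $s=\delta=0$ is contained in Cowling's theorem on symmetric contraction semigroups [Co].

*Proof.* The heat semigroup is symmetric and submarkovian. So $1-\Delta$ is $\theta$-sectorial in $L^p(\mathrm{vol}_g)$ by Stein's theorem [Da, Theorem 1.4.2].

If $u\in D(\Delta)$ is supported in $\{x\le r\}$, Hardy's inequality in $x$ gives
$$\|u\|_2^2\lesssim\|x\partial_xu\|_2^2\le r^2\|\Delta u\|_2\|u\|_2 .$$
Hence $1-\Delta$ satisfies (P) in $L^2(\mathrm{vol}_g)$, and Lemma 2(b) holds there for $\lambda\le0$. Interpolating with the resolvent bounds in $L^1$ and $L^\infty$ gives (b) in $L^p(\mathrm{vol}_g)$. By Lemma 2, (P) holds in this space, and Theorem B applies. ∎

### Condition (P) cannot be dropped

**Proposition 9.** *For each $\theta\in(0,\pi)$, the operator $-\Delta$ on the unit disc has a $\theta$-sectorial realization in $L^2$ that has compact inverse and does not have bounded imaginary powers.*

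*Proof.* We insert the conditional-basis example of Baillon and Clément [BC] into a boundary condition of Krein–Vishik type.

*Matrices.* Fix a conditional Schauder basis $(v_k)$ of $\ell^2$. For each $N$ there are signs $\epsilon_1,\dots,\epsilon_{d_N}$ such that $v_k\mapsto\epsilon_kv_k$ has norm at least $N$ on $Z_N=\operatorname{span}(v_1,\dots,v_{d_N})$. Choose integers $N\le l_1<l_2<\cdots$ with $(-1)^{l_k}=\epsilon_k$, and put $T_Nv_k=e^{-\pi l_k}v_k$. Then $\|T_N^{\,i}\|\ge N$. Summation by parts gives $\|T_N\|\to0$ and
$$\|z(z-T_N)^{-1}\|\le C_\theta,\qquad 0\ne z\in\Lambda_\theta,$$
uniformly in $N$.

*The realization.* Let $K$ be the inverse of $-\Delta$ with Dirichlet conditions. Decompose $L^2=\bigoplus_{l\in\mathbb Z}H_l$ into angular modes. Then $K$ preserves $H_l$, and $\|K|_{H_l}\|\le l^{-2}$ for $l\ne0$.

Choose disjoint sets $I_N$ of $d_N$ large positive integers. Put $W_N=\bigoplus_{l\in I_N}H_l$ and $K_N=K|_{W_N}$. By choosing $I_N$ far out, we can make $\|K_N\|$ as small as we wish.

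Identify $Z_N$ isometrically with the span of the harmonic functions $r^le^{il\phi}$, $l\in I_N$. Let $\Pi_N$ be the orthogonal projection onto it, and extend $T_N$ by zero on its orthogonal complement. Put $B=K+\sum_NT_N$.

The operator $B$ is compact and satisfies $-\Delta B=1$. Also $B(-\Delta u)=u$ for $u\in C_c^\infty$, because $\Delta u$ is orthogonal to harmonic functions. Thus $\underline A=B^{-1}$ is a realization of $-\Delta$.

*Sectoriality.* Let $(z-K_N-T_N)u=f$ in $W_N$, with $0\ne z\in\Lambda_\theta$. Pair this equation with $u$. Use $|\langle T_Nu,u\rangle|\le\|T_N\|\|\Pi_Nu\|^2$ and $\Pi_Nu=T_N^{-1}\Pi_N(zu-K_Nu-f)$. We obtain
$$|z|\|u\|^2+\langle K_Nu,u\rangle\le C_\theta\|f\|\|u\|+c_N\big(|z|^2\|u\|^2+\|K_N\|\langle K_Nu,u\rangle+\|f\|^2\big),$$
where $c_N$ depends only on $T_N$ and $\theta$.

Arrange that $c_N\|K_N\|\le1$. For $|z|\le1/(2c_N)$ the inequality gives $|z|\|u\|\le C_\theta'\|f\|$. For $|z|\ge1/(2c_N)$ such a bound follows from a Neumann series around $z-T_N$, if $\|K_N\|$ is small enough. On the modes outside all $W_N$, $B=K$ is positive and self-adjoint.

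By the Fredholm alternative, $z(z-B)^{-1}$ exists and is bounded on $\Lambda_\theta\setminus\{0\}$. For $z=1/\lambda$ we have $\lambda(\lambda-\underline A)^{-1}=1-z(z-B)^{-1}$. So $\underline A$ is $\theta$-sectorial.

*Imaginary powers.* Take a contour in $\operatorname{Re}z>0$ around the nonzero eigenvalues of $T_N$. Let $\Pi_N'$ be the associated Riesz projection of $K_N+T_N$. The Cauchy integrals show that $\|\Pi_N'-\Pi_N\|$ and $\|B^i\Pi_N'-T_N^{\,i}\Pi_N\|$ tend to zero with $\|K_N\|$. We can therefore arrange $\|\Pi_N'\|\le2$ and $\|B^i\Pi_N'\|\ge N/2$ for every $N$. Hence $\underline A^{-i}=B^i$ is unbounded. ∎

## 8. Global solutions of the Cahn–Hilliard equation

Let $\mathbb B$ and $Y$ be connected. Equip $\mathbb B$ with a conic metric $dx^2+x^2g_Y(x)$, where $g_Y(x)$ is smooth up to $x=0$. Let $\lambda_1<0$ be the first nonzero eigenvalue of $\Delta_{g_Y(0)}$. As in [RS], take $s\ge0$, $p\ge n+1$, $2<q<\infty$ and
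$$\frac{n-3}2<\gamma<\min\Big\{\sqrt{\big(\tfrac{n-1}2\big)^2-\lambda_1}-1,\ \frac{n+1}2\Big\}.$$
Let $\underline\Delta$ be the Laplacian in $X_0=\mathcal H^{s,\gamma}_p$ with domain $\mathcal D=\mathcal H^{s+2,\gamma+2}_p\oplus\mathbb C$. Put $X_1=D(\underline\Delta^2)$ and $X_q=(X_1,X_0)_{1/q,q}$.

We use the following results of [RS, Section 5]. The operator $1-\underline\Delta$ is sectorial, $\underline\Delta^2+\underline\Delta$ has maximal $L^q$-regularity, and $X_q\hookrightarrow\mathcal D$. For $u_0\in X_q$ and small $T$, the problem
$$\partial_tu+\Delta^2u+\Delta(u-u^3)=0,\qquad u(0)=u_0 \tag{12}$$
has a unique solution in $\mathbb E_T=W^1_q(0,T;X_0)\cap L^q(0,T;X_1)\subset C([0,T];X_q)$.

**Theorem C.** *If $2\le\dim\mathbb B\le7$ and $u_0\in X_q$ is real, then the solution of (12) exists for all time and belongs to $\mathbb E_T$ for every $T<\infty$.*

Step 1 below uses the $H^{-1}$ estimate for $\partial_tu$ and the monotonicity of the cubic term. Both are familiar from the theory on smooth domains; see for example [MZ].

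*Proof.* By uniqueness $u$ is real. Suppose that its maximal existence time $T^*$ is finite. In this proof Lebesgue norms refer to the conic volume, a bar denotes the mean value, and constants may depend on $u$ and $T^*$.

Let $V$ be the closure of $C_c^\infty$ in $H^1$. It contains the constants, since $\dim\mathbb B\ge2$. The manifold is covered by finitely many bi-Lipschitz images of bounded Lipschitz domains, so the usual Sobolev, Rellich and Poincaré theorems hold. In particular $V\hookrightarrow L^r$ with $r=14/5$.

Since $\gamma+2>(n+1)/2$, Sobolev embedding and Hölder's inequality give $\mathcal D\hookrightarrow V\cap L^\infty$. They also give $X_0\hookrightarrow L^l\hookrightarrow V'$ for $l$ slightly larger than $(n+1)/2$. Thus, for almost every $t$,
$$\mu:=-\Delta u+u^3-u\in V,\qquad\partial_tu=\Delta\mu\ \text{ in }V' . \tag{13}$$
In particular $\bar u$ is constant. In Steps 1 and 2, $\Delta$ is the Friedrichs Laplacian.

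*Step 1: a bound in $L^{3r}$.* For $w$ of mean zero put $\|w\|_{-1}=\|(-\Delta)^{-1/2}w\|_2$. For $w=u(\cdot+\tau)-u$, monotonicity of $u^3$ gives
$$\tfrac12\tfrac d{dt}\|w\|_{-1}^2\le-\|\nabla w\|_2^2+\|w\|_2^2\le\tfrac14\|w\|_{-1}^2 .$$
Choose $t_0\in(0,T^*)$ at which $u$ is differentiable in $V'$ and $u(t_0)\in X_1$. Apply Gronwall's lemma, divide by $\tau^2$ and let $\tau\to0$. This gives
$$\|\nabla\mu\|_2=\|\partial_tu\|_{-1}\le C\quad\text{for almost every }t\in(t_0,T^*).$$

Testing the definition of $\mu$ with $u-\bar u$ gives $\int(u^3-u)(u-\bar u)\le C\|u-\bar u\|_2$. Hence $\|u\|_4\le C$. It follows that $\bar\mu$ is bounded, and so $\|\mu\|_r\le C$. Testing with $|u|^{3r-4}u\in V$ now gives
$$\|u\|_{3r}^3\le\|\mu+u\|_r\le C .$$

*Step 2: a bound in $L^\infty$.* Put $k=15/4$. By Stein's theorem [Da, Theorem 1.4.2], $-\Delta$ has sectoriality angle at most $\pi(\frac12-\frac1k)<\frac\pi4$ in $L^k$. Therefore
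$$\|\Delta^je^{-t\Delta^2}\|_{k\to k}\le Ct^{-j/2},\qquad j=0,1,2 .$$
The embedding $V\hookrightarrow L^{14/5}$ implies $\|e^{-\tau(1-\Delta)}\|_{k\to\infty}\le C\tau^{-7/(2k)}=C\tau^{-14/15}$ [Da, Theorem 2.4.2]. Writing $w=e^{-\tau(1-\Delta)}w+\int_0^\tau e^{-\sigma(1-\Delta)}(1-\Delta)w\,d\sigma$, we get
$$\|w\|_\infty\le C\tau^{-14/15}\|w\|_k+C\tau^{1/15}\|(1-\Delta)w\|_k . \tag{14}$$
With $\tau=t^{1/2}$ this yields $\|\Delta e^{-t\Delta^2}\|_{k\to\infty}\le Ct^{-29/30}$ for $0<t\le T^*$.

Testing (13) with eigenfunctions of $\Delta$ gives
$$u(t)=e^{-(t-t_0)\Delta^2}u(t_0)+\int_{t_0}^t\Delta e^{-(t-\sigma)\Delta^2}(u^3-u)(\sigma)\,d\sigma .$$
The first term is bounded in $L^\infty$ by (14), because $u(t_0)$ and $\Delta u(t_0)$ are bounded. By Step 1,
$$\|u^3-u\|_k\le C\big(1+\|u\|_\infty^{3-3r/k}\big),\qquad 3-3r/k=\tfrac{19}{25}.$$
So the finite quantity $U(t)=\sup_{[t_0,t]}\|u\|_\infty$ satisfies $U\le C(1+U^{19/25})$. Hence $u$ is bounded in $L^\infty$ on $[0,T^*)$.

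*Step 3: continuation.* Write $u=c+v$ with $c$ constant in space and $v\in\mathcal H^{s+2,\gamma+2}_p$. Since $v$ tends to zero at the tip, $|c|\le\|u\|_\infty$ and $\|v\|_\infty\le2\|u\|_\infty$.

Apply the Moser estimate $\|w^j\|_{H^{s+2}_p}\le C\|w\|_\infty^{j-1}\|w\|_{H^{s+2}_p}$, $j=2,3$, to $w=\psi_iv$ in each chart, and sum with the weights. This gives $\|u^3\|_{\mathcal D}\le C\|u\|_{\mathcal D}$. By the moment inequality for $1-\underline\Delta$, for every $\epsilon>0$,
$$\|\Delta(u^3)\|_{X_0}\le\epsilon\|u\|_{X_1}+C_\epsilon\|u\|_{X_0}.$$
Maximal regularity, with $\epsilon$ small, now gives for all $T<T^*$
$$\|u\|_{\mathbb E_T}^q\le C+C\int_0^T\|u(t)\|_{X_0}^q\,dt\le C+C\int_0^T\|u\|^q_{\mathbb E_t}\,dt,$$
with $C$ independent of $T$. By Gronwall's lemma $u\in\mathbb E_{T^*}$, so $u(T^*)\in X_q$. Local existence continues $u$ beyond $T^*$, a contradiction. ∎
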